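# A short proof of orbit equivalence superrigidity for type III$_0$ skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaes and Verjans proved that certain skew products with arbitrary prescribed associated flow are orbit equivalence superrigid. We give a short proof of their theorem. The untwisting of a cocycle is not unique, but it determines a canonical map into a countable set of homomorphisms. This map descends to the skew product, and the theorem can be read off from it. Beyond basic measure theory, we use only the Lusin–Novikov selection theorem. The proof works unchanged when the Radon–Nikodym cocycle is replaced by a cocycle into any locally compact second countable group.

## 1. Introduction

### Terminology

Measure spaces are standard and $\sigma$-finite, maps and actions are Borel, and actions are nonsingular. "Free" means essentially free. The groups $G$ and $\Lambda$ are countable, and $H$ is locally compact and second countable. A cocycle for a $G$-action satisfies $c(gh,v)=c(g,hv)c(h,v)$. We make this hold everywhere by setting $c=e$ on an invariant null set. We write $\operatorname{Ad}(a)$ for the map $k\mapsto aka^{-1}$.

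The following definitions are those of [VV].

- An action $\Lambda\curvearrowright Z$ is *induced from* $\Lambda_0\curvearrowright Z_0$ if $Z_0$ is $\Lambda_0$-invariant and the sets $\lambda Z_0$, for $\lambda\in\Lambda/\Lambda_0$, partition $Z$ up to null sets. It is *not induced* if this forces $\Lambda_0=\Lambda$.
- A free ergodic action is *simple* if it is not induced and no nontrivial normal subgroup acts with a fundamental domain.
- An action is *cocycle superrigid with countable targets* if every cocycle into a countable group is cohomologous to a homomorphism.
- A *stable orbit equivalence* between free ergodic actions is a nonsingular isomorphism between nonnull subsets that identifies the restricted orbit relations.
- A free ergodic action $G\curvearrowright W$ is *OE superrigid (v2)* if every free ergodic action $\Lambda\curvearrowright Z$ stably orbit equivalent to it has the following form. It is induced from an action $\Lambda_0\curvearrowright Z_0$, a normal subgroup $\Sigma\lhd\Lambda_0$ acts on $Z_0$ with a fundamental domain, and $\Lambda_0/\Sigma\curvearrowright Z_0/\Sigma$ is conjugate to $G\curvearrowright W$.

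Given a cocycle $\omega:G\times X\to H$ and an action $H\curvearrowright Y$, the *skew product* $X\times_\omega Y$ is the product measure space with the action
$$g(x,y)=(gx,\ \omega(g,x)y).$$
In $X\times_\omega H$, the group $H$ carries Haar measure and acts on itself by left translation.

If $\omega(g,x)=\log\frac{d(\mu\circ g)}{d\mu}(x)$, then $X\times_\omega\mathbb R$ is the *Maharam extension* of $G\curvearrowright(X,\mu)$. The *associated flow* is the action on $L^\infty(X\times_\omega\mathbb R)^G$ by translation in the real variable. Type III$_1$ means that the Maharam extension is ergodic.

For a flow $\alpha$ on $(Y,\eta)$, put
$$\beta(t,y)=\log\frac{d(\eta\circ\alpha_t)}{d\eta}(y),\qquad \tau_t(y,r)=\bigl(\alpha_ty,\ r+t+\beta(t,y)\bigr).$$
The *adjoint flow* $\widehat\alpha$ is the action on $L^\infty(Y\times\mathbb R)^\tau$ by translation in $r$. This is the explicit form of the definition given after Definition 3.2 in [VV].

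### The known result

**Theorem 1** (Vaes–Verjans, the main theorem of [VV]). *Let $G$ be finitely generated with trivial center. Let $G\curvearrowright(X,\mu)$ be a free ergodic action of type III$_1$ whose Maharam extension is simple and cocycle superrigid with countable targets. Let $\omega$ be the logarithm of the Radon–Nikodym cocycle. Then for every ergodic flow $\alpha$ on $(Y,\eta)$, the action $G\curvearrowright X\times_\omega Y$ is OE superrigid (v2) and has associated flow $\widehat\alpha$.*

This was the first OE superrigidity theorem in type III$_0$. Earlier results in types II$_\infty$ and III$_1$ are due to Popa–Vaes [PV], Ioana [I] and Drimbe–Vaes [DV].

To my knowledge, the original proof is the only one in the literature. It has three stages.

1. A uniqueness theorem for measure scaling $\mathbb R^2$-actions identifies the ergodic components of the Maharam extension of $X\times_\omega Y$ [VV, Propositions 3.1 and 3.4].
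2. A cocycle is untwisted on these components and rebuilt from a homomorphism and a cocycle of the associated flow [VV, Theorem 5.1]. This uses results of Fisher–Morris–Whyte [FMW] on ergodic decompositions, and strict versions of almost everywhere defined factor maps and cocycles of flows.
3. The resulting formula is turned into a statement about actions through the correspondence between stable orbit equivalence and measure equivalence ([VV, Corollary 5.5], using [F] and [DV, Lemma 2.2]).

### What is new

We prove the following more general statement directly.

**Theorem 2.** *Let $G$ be finitely generated with trivial center, let $G\curvearrowright X$ be free, and let $\omega:G\times X\to H$ be a cocycle. Suppose that $V=X\times_\omega H$ is ergodic, simple and cocycle superrigid with countable targets. Then for every ergodic action $H\curvearrowright Y$, the action on $W=X\times_\omega Y$ is free, ergodic and OE superrigid (v2).*

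The idea is as follows. If a cocycle on $V$ is written as $\varphi(gv)^{-1}\delta(g)\varphi(v)$, then neither $\delta$ nor $\varphi$ is determined by it. However, the homomorphism
$$g\longmapsto\varphi(v)^{-1}\delta(g)\varphi(v)$$
is determined, for almost every $v$. It therefore descends to $W$, which is the quotient of $V\times Y$ by $H$. Making the descended map constant produces the required conjugacy.

Thus the proof of Theorem 2 never constructs a cocycle of a flow. It also needs no Maharam extension of $W$, no $\mathbb R^2$-action, no ergodic decomposition and no measure equivalence. The associated flow in Theorem 1 is a separate chain rule computation.

Sections 2–4 prove both theorems, using no result of [VV]. Section 5 is a supplement that recovers the explicit description of $\Lambda_0\curvearrowright Z_0$ in [VV, Corollary 5.6]. We do not reprove the other results of [VV], such as the construction of examples or the statements about actions that are not skew products.

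**Credit.** The use of finite generation to make the set of homomorphisms countable, and the role of the centralizer, come from [VV]. The argument of Lemma 4 also occurs there, and goes back to [P, Proposition 3.6] and [I, Lemma 5.1]. Measurable selection of untwistings is used in [FMW]. Reducing a cocycle by an equivariant map, and passing from cocycles to conjugacies, are ideas of Zimmer [Z] and Furman [F].

## 2. Descent, ergodicity and the associated flow

Let $H\curvearrowright Y$ be any action, and put $V=X\times_\omega H$ and $W=X\times_\omega Y$. For $v=(x,s)\in V$ and $t\in H$, write $vt=(x,st)$. These right translations are nonsingular and commute with $G$. Define
$$q:V\times Y\to W,\qquad q(x,s,y)=(x,sy).$$
Then
$$q(gv,y)=g\,q(v,y),\qquad q(vt,y)=q(v,ty).\tag{1}$$
By Fubini's theorem, $A\subset W$ is null if and only if $q^{-1}(A)$ is null. So almost everywhere identities on $W$ can be checked after composing with $q$.

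**Lemma 3.**

*(a) Let $F$ be a map from $V\times Y$ to a countable set. Suppose that for each $t\in H$ we have $F(vt,y)=F(v,ty)$ a.e. Then $F=\bar F\circ q$ a.e. for some map $\bar F$ on $W$.*

*(b) If $G\curvearrowright V$ is ergodic, then $L^\infty(W)^G=1\otimes L^\infty(Y)^H$.*

*Proof.* (a) By Fubini, there is $s_0\in H$ with $F(x,s_0t,y)=F(x,s_0,ty)$ for a.e. $(x,t,y)$. Take $\bar F(x,y)=F(x,s_0,s_0^{-1}y)$.

(b) The inclusion $\supset$ follows from Fubini. Let $F\in L^\infty(W)^G$. By (1) and the ergodicity of $V$, we have $F(q(v,y))=h(y)$ a.e. for some $h\in L^\infty(Y)$. For each $t\in H$,
$$h(ty)=F(q(v,ty))=F(q(vt,y))=h(y)\quad\text{a.e.}$$
Hence $F(x,sy)=h(y)=h(sy)$ for a.e. $(x,s,y)$, which says that $F=1\otimes h$. ∎

In Theorem 2, the action on $W$ is therefore ergodic. It is free because the action on $X$ is free.

**The associated flow in Theorem 1.** By the chain rule, the logarithm of the Radon–Nikodym cocycle of $X\times_\omega Y$ is
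$$\omega(g,x)+\beta(\omega(g,x),y).$$
Its Maharam extension is thus the skew product $X\times_\omega(Y\times\mathbb R)$ formed with the flow $\tau$. By Lemma 3(b), its algebra of $G$-invariant functions is $1\otimes L^\infty(Y\times\mathbb R)^\tau$. Translation in the real variable on this algebra is $\widehat\alpha$, by definition.

Any jointly Borel version of $\beta$ can be used here, since the proof of (b) needs (1) only almost everywhere, for each $g$ and $t$.

The rest of Theorem 1 is the case $H=\mathbb R$ of Theorem 2. From now on we assume the hypotheses of Theorem 2.

## 3. The canonical homomorphism

Fix a countable group $\Lambda$. Since $G$ is finitely generated, $\operatorname{Hom}(G,\Lambda)$ is countable. An *untwisting* of a cocycle $c:G\times V\to\Lambda$ is a pair consisting of $\delta\in\operatorname{Hom}(G,\Lambda)$ and $\varphi:V\to\Lambda$ such that
$$c(g,v)=\varphi(gv)^{-1}\delta(g)\varphi(v)\quad\text{a.e.}$$
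By hypothesis, every such cocycle has an untwisting.

**Lemma 4.** *If $(\delta,\varphi)$ is an untwisting of $c$, then up to null sets the untwistings of $c$ are exactly the pairs $(\operatorname{Ad}(a)\circ\delta,\ a\varphi)$ with $a\in\Lambda$. In particular, the map $v\mapsto\operatorname{Ad}(\varphi(v)^{-1})\circ\delta$ depends only on $c$, up to null sets.*

*Proof.* These pairs are clearly untwistings. If $(\delta',\varphi')$ is any untwisting, then $a(v)=\varphi'(v)\varphi(v)^{-1}$ satisfies
$$a(gv)=\delta'(g)\,a(v)\,\delta(g)^{-1}\quad\text{a.e.}$$
So $G$ permutes the countably many level sets of $a$, up to null sets. Choose a nonnull level set. By ergodicity its translates cover $V$, so $V$ is induced from this set and its stabilizer. Since $V$ is not induced, the set is conull. Thus $a$ is a.e. constant, and $\delta'=\operatorname{Ad}(a)\circ\delta$. ∎

We next check that untwistings can be chosen measurably. The Lusin–Novikov theorem [K, Theorem 18.10] states the following. If $Y$ and $E$ are standard Borel spaces and $R\subset Y\times E$ is a Borel set whose sections $R_y$ are all nonempty and countable, then $R$ contains the graph of a Borel map $Y\to E$.

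**Lemma 5.** *Let $c_y:G\times V\to\Lambda$, for $y\in Y$, be a jointly Borel family of cocycles. There are untwistings $(\delta_y,\varphi_y)$ of $c_y$ such that $y\mapsto\delta_y$ and $(v,y)\mapsto\varphi_y(v)$ are Borel.*

*Proof.* Fix a probability measure $\nu$ in the measure class of $V$. Let $L$ be the space of maps $V\to\Lambda$ modulo null sets, with the complete separable metric $\nu\{\varphi\ne\psi\}$. Choose Borel maps $\psi_1,\psi_2,\dots$ that are dense in $L$, and let $k(n,\varphi)$ be the least $k$ with $\nu\{\varphi\neq\psi_k\}<2^{-n}$.

By the Borel–Cantelli lemma, $\varphi$ is represented by the eventual value of $\psi_{k(n,\varphi)}(v)$ as $n\to\infty$, taken to be $e$ where there is none. With these representatives, $(\varphi,v)\mapsto\varphi(v)$ is Borel. By Fubini, the set
$$\{(y,\delta,\varphi)\in Y\times\operatorname{Hom}(G,\Lambda)\times L:\ (\delta,\varphi)\text{ untwists }c_y\}$$
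is then Borel. Its sections are nonempty by hypothesis and countable by Lemma 4. Apply the Lusin–Novikov theorem. ∎

The following proposition is the main step.

**Proposition 6.** *Let $c:G\times W\to\Lambda$ be a cocycle, and put $c_y(g,v)=c(g,q(v,y))$. There are $\delta\in\operatorname{Hom}(G,\Lambda)$ and $b:W\to\Lambda$ such that*
$$b(gw)\,c(g,w)\,b(w)^{-1}\in\delta(g)\,C\quad\text{a.e.},\tag{2}$$
*where $C$ is the centralizer of $\delta(G)$ in $\Lambda$. Moreover, $c_y$ is cohomologous to $\delta$ for a.e. $y$.*

*Proof.* By (1), each $c_y$ is a cocycle on $V$, and $c_{ty}(g,v)=c_y(g,vt)$. Choose $(\delta_y,\varphi_y)$ by Lemma 5, and set
$$D(v,y)=\operatorname{Ad}(\varphi_y(v)^{-1})\circ\delta_y\ \in\operatorname{Hom}(G,\Lambda).$$
For all $t$ and $y$,
$$(\delta_{ty},\varphi_{ty})\quad\text{and}\quad\bigl(\delta_y,\ v\mapsto\varphi_y(vt)\bigr)\quad\text{both untwist }c_{ty}.\tag{3}$$
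Lemma 4 gives $D(v,ty)=D(vt,y)$ for a.e. $v$. By Lemma 3(a), we have $D=d\circ q$ a.e. for a map $d:W\to\operatorname{Hom}(G,\Lambda)$.

Substituting $\varphi_y(gv)^{-1}=c_y(g,v)\,\varphi_y(v)^{-1}\,\delta_y(g)^{-1}$ into the definition of $D(gv,y)$ gives
$$d(gw)=\operatorname{Ad}(c(g,w))\circ d(w)\circ\operatorname{Ad}(g^{-1})\quad\text{a.e.}\tag{4}$$
Every homomorphism $\rho$ satisfies $\rho\circ\operatorname{Ad}(g)=\operatorname{Ad}(\rho(g))\circ\rho$. So by (4), the $\Lambda$-conjugacy class of $d(w)$ is a $G$-invariant function of $w$. It takes countably many values, and is therefore a.e. constant by ergodicity.

Fix $\delta$ in this class. Let $b(w)$ be the first element, in some enumeration of $\Lambda$, with $\operatorname{Ad}(b(w))\circ d(w)=\delta$. Then (4) becomes
$$\operatorname{Ad}\bigl(b(gw)\,c(g,w)\,b(w)^{-1}\bigr)\circ\delta=\operatorname{Ad}(\delta(g))\circ\delta,$$
which is (2). Finally, $\delta_y$ is conjugate to $D(v,y)$, and hence to $\delta$ for a.e. $y$. ∎

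## 4. Proof of Theorem 2

Let $\Lambda\curvearrowright Z$ be free and ergodic. Let $\Delta:U\to\Delta(U)\subset Z$ be a stable orbit equivalence, where $U\subset W$. After removing a null set from $U$, we may assume that $\Delta$ identifies the restricted orbit relations exactly, and that all points of $U$ and $\Delta(U)$ have trivial stabilizer.

By ergodicity, $W'=GU$ is conull. Partition it into countably many Borel sets $W_n$ with $g_nW_n\subset U$ for some $g_n\in G$. Put $f(w)=\Delta(g_nw)$ for $w\in W_n$. Then $f$ is injective on each $W_n$, and
$$f(w')\in\Lambda f(w)\iff w'\in Gw\qquad(w,w'\in W').\tag{5}$$
Define a cocycle $c$ by $f(gw)=c(g,w)f(w)$ on $W'$, and by $c=e$ elsewhere. Take $\delta$, $b$ and $C$ from Proposition 6. After removing an invariant null set from $W'$, we may assume that (2) holds everywhere on $W'$.

**Step 1: $\delta$ is injective.** Let $N=\ker\delta$. Choose $y$ such that $c_y$ has an untwisting $(\delta,\varphi)$ and $q(v,y)\in W'$ for a.e. $v$. After discarding an invariant null subset of $V$, both the untwisting identity and this inclusion hold everywhere. The sets
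$$\{v\in V:\ q(v,y)\in W_n,\ \varphi(v)=\lambda\}\qquad(n\in\mathbb N,\ \lambda\in\Lambda)$$
cover $V$. List them as $A_1,A_2,\dots$.

Suppose that $g\in N$ and that $v,gv\in A_j$. Put $w=q(v,y)$. Then $c(g,w)=\varphi(gv)^{-1}\varphi(v)=e$, so $f(gw)=f(w)$. The points $w$ and $gw$ lie in the same $W_n$, so $gw=w$ and hence $g=e$.

Thus the $N$-translates of each $A_j$ are disjoint, and
$$\bigcup_j\Bigl(A_j\setminus\bigcup_{i<j}NA_i\Bigr)$$
is a fundamental domain for $N\curvearrowright V$. Since $V$ is simple, $N$ is trivial.

As $G$ has trivial center, it follows that $\delta(G)\cap C=\{e\}$. So $\Lambda_0=\delta(G)C$ is the direct product of $\delta(G)$ and $C$, and $g\mapsto\delta(g)C$ is an isomorphism $G\to\Lambda_0/C$.

**Step 2: the conjugacy.** Put
$$f_0(w)=b(w)f(w),\qquad B=f_0(W'),\qquad Z_0=CB.$$
By (2),
$$f_0(gw)\in\delta(g)\,C\,f_0(w)\qquad(g\in G,\ w\in W').\tag{6}$$
In particular, $Z_0$ is $\Lambda_0$-invariant. By (5), (6) and freeness,
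$$\lambda f_0(w)=f_0(w')\quad\Longrightarrow\quad w'=gw\ \text{ and }\ \lambda\in\delta(g)C\ \text{ for some }g\in G.\tag{7}$$
We now check the three requirements of (v2), with $\Sigma=C$.

- If $\lambda Z_0$ meets $Z_0$, then $\lambda\in\Lambda_0$ by (7). The set $\Lambda Z_0$ contains $\Delta(U\cap W')$, so it is conull by ergodicity. Hence $\Lambda\curvearrowright Z$ is induced from $\Lambda_0\curvearrowright Z_0$.
- If $\lambda\in C$ in (7), then $g=e$ by Step 1. So $w'=w$ and $\lambda=e$. Hence $f_0$ is injective and $B$ is a fundamental domain for $C\curvearrowright Z_0$.
- On each of the countably many sets $W_n\cap\{b=\lambda\}$, the map $f_0$ equals $w\mapsto\lambda\Delta(g_nw)$. So $B$ is Borel, and $f_0$ is a nonsingular isomorphism of $W'$ onto $B\cong Z_0/C$. By (6), it conjugates $G\curvearrowright W$ to $\Lambda_0/C\curvearrowright Z_0/C$.

This proves Theorem 2, and with it Theorem 1. ∎

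## 5. Supplement: the explicit form of $\Lambda_0\curvearrowright Z_0$

In the setting of Theorem 1, the following refinement is [VV, Corollary 5.6]. There it requires a further transfer of cocycles from $\widehat\alpha$ to $\alpha$ [VV, Theorem 5.3]. Here it suffices to record the constant in Lemma 4.

**Proposition 7.** *In Theorem 2, one can arrange that $\Lambda_0\curvearrowright Z_0$ is conjugate to the action of $G\times C$ on $X\times Y\times C$ given by*
$$(g,a)(x,y,k)=\bigl(gx,\ \omega(g,x)y,\ \gamma(\omega(g,x),y)\,k\,a^{-1}\bigr),$$
*for a cocycle $\gamma:H\times Y\to C$.*

*Proof.* We use the notation of Proposition 6. The set of $y$ for which $\delta_y$ is conjugate to $\delta$ is Borel and conull. It is $H$-invariant by (3) and Lemma 4. Replace $Y$ by this set. After multiplying $\varphi_y$ on the left by an element of $\Lambda$ that depends only on $\delta_y$, we have $\delta_y=\delta$ for all $y$.

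By (3) and Lemma 4, for all $t$ and $y$ there is a unique $\gamma(t,y)\in C$ with
$$\varphi_{ty}(v)=\gamma(t,y)\,\varphi_y(vt)\quad\text{for a.e. }v.$$
The map $\gamma$ is Borel by Fubini. Uniqueness gives $\gamma(st,y)=\gamma(s,ty)\gamma(t,y)$ for all $s$, $t$ and $y$.

These two identities show that $F(x,s,y)=\gamma(s,y)\varphi_y(x,s)$ satisfies the hypothesis of Lemma 3(a). Write $F=b\circ q$. For a.e. $(x,s,y)$, with $w=(x,sy)$,
$$b(gw)\,c(g,w)\,b(w)^{-1}=\gamma(\omega(g,x)s,y)\,\delta(g)\,\gamma(s,y)^{-1}=\delta(g)\,\gamma(\omega(g,x),sy).$$
So this $b$ satisfies (2), and we may use it in Section 4. Then for a.e. $w=(x,y)$,
$$f_0(gw)=\delta(g)\,\gamma(\omega(g,x),y)\,f_0(w).$$
The map $(w,k)\mapsto k^{-1}f_0(w)$ is the required conjugacy, with respect to the isomorphism $(g,a)\mapsto\delta(g)a$. ∎

## References

[DV] D. Drimbe and S. Vaes, *Superrigidity for dense subgroups of Lie groups and their actions on homogeneous spaces*, arXiv:2107.06159.

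[FMW] D. Fisher, D. W. Morris and K. Whyte, *Nonergodic actions, cocycles and superrigidity*, New York J. Math. 10 (2004), 249–269.

[F] A. Furman, *Orbit equivalence rigidity*, Ann. of Math. 150 (1999), 1083–1108.

[I] A. Ioana, *Strong ergodicity, property (T), and orbit equivalence rigidity for translation actions*, J. Reine Angew. Math. 733 (2017), 203–250.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[P] S. Popa, *Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups*, Invent. Math. 170 (2007), 243–295.

[PV] S. Popa and S. Vaes, *Cocycle and orbit superrigidity for lattices in $\mathrm{SL}(n,\mathbb R)$ acting on homogeneous spaces*, in: Geometry, Rigidity, and Group Actions, Univ. Chicago Press, 2011, 419–451.

[VV] S. Vaes and B. Verjans, *Orbit equivalence superrigidity for type III$_0$ actions*, Ergodic Theory Dynam. Systems, published online December 2022; arXiv:2205.15457. Numbering refers to the arXiv version.

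[Z] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Monographs in Mathematics 81, Birkhäuser, 1984.
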